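\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,fullpage,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Uniform Birkhoff Theorem for Powers of\\ Self-Adjoint Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
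\maketitle

\begin{abstract}
We prove that self-adjoint quantum channels become mixed unitary after a number of iterations that depends only on the dimension. If $\Phi$ is such a channel on the $d\times d$ matrices, then $\Phi^n$ is mixed unitary for every even $n\geq Cd^{14}(\log d)^3$, however small the spectral gap of $\Phi$ may be. Neither self-adjointness nor evenness can be dropped, and about $d/8$ iterations can be necessary. The proof rests on a Li--Yau inequality for self-adjoint quantum Markov semigroups, which holds in the order defined by the mixed unitary maps and whose constant does not depend on the generator. As applications, we obtain a critical exponent for fractional powers of channels and a uniform dilation theorem, and we show that no fixed power of a self-adjoint channel is factorizable in all dimensions. We also treat Schur powers of real correlation matrices.
\end{abstract}

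\section{Introduction}

Birkhoff's theorem on doubly stochastic matrices fails for quantum channels: in each dimension $d\geq3$ there are unital channels that are not mixtures of unitary conjugations \cite{LS}. Passing to tensor powers does not repair this \cite{HM}, but passing to ordinary powers does. Watrous \cite{Wat} proved that the unital channels near the completely depolarizing channel are mixed unitary, and this was used in \cite{HRS} to bound, in terms of a spectral gap, the time a primitive unital channel needs to become mixed unitary. Kribs, Levick, Pereira and Rahaman \cite{KLPR} extended Watrous' theorem to arbitrary trace preserving conditional expectations and deduced that every unital channel has a mixed unitary power. Bhat and Devendra \cite{BD} then showed that all sufficiently large powers are mixed unitary. Each of these arguments waits until the dynamics has essentially reached its asymptotic regime, which can take arbitrarily long. In fact, it is shown in \cite{BD} that for $d\geq 3$ no single power works for all unital channels.

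In this paper we show that a single power does work for the channels that are self-adjoint in the trace inner product. These are the quantum counterparts of symmetric Markov chains, and they include $\Psi^*\Psi$ for every unital channel $\Psi$. In continuous time, self-adjoint semigroups are mixed unitary at all times, by a theorem of K\"ummerer and Maassen \cite{KM}. In discrete time this fails badly, as the square of a self-adjoint channel need not even be factorizable \cite{HM}. We prove that all even powers beyond a polynomial in $d$ are nevertheless mixed unitary. At that point the dynamics may still be arbitrarily close to the identity, so convergence to a conditional expectation cannot be the reason. Instead we prove a Li--Yau inequality in the cone of mixed unitary maps, using a barrier function from convex optimization in the role of entropy. We also show that the number of iterations must grow at least linearly in $d$, and that it must grow with $d$ even if one asks only for factorizability. We do not determine the optimal degree of the polynomial.

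Section~2 collects background material and leads up to the statement of the main theorem, which is proved in Section~3. Section~4 contains the applications to fractional powers and dilations. Section~5 deals with correlation matrices and contains the linear lower bound.

\section{Background}

We first fix notation and record the facts that we quote. We then explain the hypotheses of the main theorem and state it.

\subsection{Preliminaries}

Throughout, $d\geq2$ and logarithms are natural. We equip the algebra $M_d$ of complex $d\times d$ matrices with the trace inner product, and write $\Phi^*$ for the adjoint of a linear map $\Phi$ on $M_d$. Composition of maps is written as a product. A {\it channel} is a map $\Phi(X)=\sum_jK_jXK_j^*$ with $\sum_jK_j^*K_j=I$. The span of the Kraus operators $K_j$ depends only on $\Phi$. If $\Phi$ is unital, then it is a contraction for the trace inner product, and its fixed point set is the algebra $\Fix(\Phi)=\{K_j\}'$ \cite{Kri}.

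A channel is {\it self-adjoint} if $\Phi=\Phi^*$. It is then unital, with spectrum in $[-1,1]$. Writing $\Phi=\frac12(\Phi+\Phi^*)$, one sees that the real and imaginary parts of the $K_j$ form another set of Kraus operators. So we may assume that
\begin{equation}\label{hermitian}
\Phi(X)=\sum_jK_jXK_j,\qquad K_j=K_j^*,\qquad \sum_jK_j^2=I .
\end{equation}
We write $\Phi=\Phi_+-\Phi_-$ for the decomposition of this self-adjoint operator into its positive and negative parts. Real powers of $\Phi_\pm$ are defined by the spectral theorem.

\begin{definition}
A channel is {\it mixed unitary} if it is a convex combination of maps $\ad_U(X)=UXU^*$ with $U$ unitary. The {\it mixed unitary index} of a unital channel $\Phi$ is the least $k\geq1$ such that $\Phi^n$ is mixed unitary for all $n\geq k$.
\end{definition}

A {\it correlation matrix} is a positive semi-definite matrix $B$ with unit diagonal. It defines the Schur product channel $X\mapsto B\circ X$, whose Kraus operators are diagonal. This channel is therefore mixed unitary exactly when $B$ is a convex combination of rank-one correlation matrices, that is, when $B_{ab}=\E\,u_a\overline{u_b}$ for some random variables $u_a$ of modulus one.

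We need one tool from convex optimization. Let $\cC$ be a closed convex cone that has non-empty interior $\cC^\circ$ and contains no line, in a real vector space of dimension $\nu$. Let $\cC^*$ be the cone of linear functionals that are nonnegative on $\cC$. The {\it universal barrier} of $\cC$ is the function
\[
\beta(x)=\log\int_{\cC^*}e^{-f(x)}\,df,\qquad x\in\cC^\circ .
\]
It is smooth, and its Hessian defines an inner product $\langle h,k\rangle_x=\beta''(x)[h,k]$, with norm $\|\cdot\|_x$.

\begin{proposition}\label{barrier}
For every $x\in\cC^\circ$ the following hold.
\begin{enumerate}[(i)]
\item $\beta(sx)=\beta(x)-\nu\log s$ for $s>0$, and $\beta(x+y)\leq\beta(x)$ for $y\in\cC$. If $g$ is linear with $g\cC=\cC$ and $|\det g|=1$, then $\beta(gx)=\beta(x)$.
\item $\|x\|_x^2=\nu$.
\item $|\beta'''(x)[h_1,h_2,h_3]|\leq2\|h_1\|_x\|h_2\|_x\|h_3\|_x$ for all $h_1,h_2,h_3$.
\item If $\|h\|_x\leq1$, then $x+h\in\cC$.
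\end{enumerate}
\end{proposition}

Part (i) is immediate from the definition, and (ii) follows by differentiating $\beta(sx)$ twice. The case $h_1=h_2=h_3$ of (iii) is the self-concordance of $\beta$, which with this constant is due to Bubeck and Eldan \cite[Section~2.1 and Lemma~2]{BE}. The general case of (iii), and (iv), are standard consequences of self-concordance \cite[Section~2.1]{NN}.

\subsection{Formulation of the Problem}

Our starting point is the following theorem. The existence of one mixed unitary power was proved in \cite{KLPR}, and the rest in \cite{BD}.

\begin{theorem}\label{known}
Every unital channel on $M_d$ has finite mixed unitary index. For each $d\geq3$, these indices are unbounded.
\end{theorem}

One might hope that the index is bounded on self-adjoint channels. This is not quite so, because of an obstruction of period two.

\begin{example}\label{odd}
We start from the semigroup on $M_4$ studied in \cite[Section~3]{HM}. Let $z_0=0$, let $z_1,z_2,z_3$ be the cube roots of unity, and put
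\[
G_{ab}=z_a\overline{z_b}-\tfrac12|z_a|^2-\tfrac12|z_b|^2 .
\]
For $\varepsilon>0$, let $\Psi$ be the Schur product channel of the correlation matrix $(e^{\varepsilon G_{ab}})$. Fix integers $p>q\geq0$. We claim that $\Psi^p(\Psi^*)^q$ is not mixed unitary when $\varepsilon$ is small.

If it is, then $\E\,u_a\overline{u_b}=\exp(\varepsilon(pG_{ab}+q\overline{G_{ab}}))$ for some unimodular random variables, and we may assume $u_0=1$. The variables $v_a=u_a-1$ then satisfy
\begin{equation}\label{cov}
\E\,v_a\overline{v_b}=\varepsilon(p\,z_a\overline{z_b}+q\,\overline{z_a}z_b)+O(\varepsilon^2).
\end{equation}
Since $\sum_az_a=0$, this gives $\E|\sum_av_a|^2=O(\varepsilon^2)$. Also $\mathrm{Re}\,v_a=-\frac12|v_a|^2$. Hence $S=\sum_a|v_a|^2$ satisfies $\E S^2=O(\varepsilon^2)$, and $|\mathrm{Im}(v_1\overline{v_2})|\leq S^{3/2}$. It follows that $\mathrm{Im}\,\E\,v_1\overline{v_2}=O(\varepsilon^{3/2})$. This contradicts \eqref{cov}, as $(p-q)\,\mathrm{Im}(z_1\overline{z_2})\neq0$.

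Now let $A_j$ be Kraus operators for $\Psi$, and let $\Phi$ be the self-adjoint channel on $M_2\otimes M_4$ with Kraus operators $\left(\begin{smallmatrix}0&A_j^*\\A_j&0\end{smallmatrix}\right)$. Then
\[
\Phi^{2q+1}(E_{11}\otimes X)=E_{22}\otimes\Psi^{q+1}(\Psi^*)^q(X),
\]
where $E_{ij}$ are the matrix units. The unitaries in a mixed unitary decomposition of $\Phi^{2q+1}$ would be block off-diagonal, and their lower left blocks would decompose $\Psi^{q+1}(\Psi^*)^q$. So for every odd $n$ there is a self-adjoint channel on $M_8$ whose $n$th power is not mixed unitary.
\end{example}

The channel $\Phi$ in this example has $-1$ as an eigenvalue. Our main theorem says that eigenvalues at or near $-1$ are the only obstruction to a uniform bound. Eigenvalues near $+1$, which also slow down convergence, play no role.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds with $n_0(d)=Cd^{14}(\log d)^3$. Let $\Phi$ be a self-adjoint channel on $M_d$. Then $\Phi^n$ is a mixed unitary channel, with unitaries in the commutant of $\Fix(\Phi)$, in each of these cases:
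\begin{enumerate}[(a)]
\item $n$ is an even integer with $n\geq n_0(d)$;
\item $\Phi$ has no negative eigenvalue, and $n$ is a real number with $n\geq n_0(d)$;
\item the eigenvalues of $\Phi$ are at least $-1+\gamma$, where $0<\gamma\leq1$, and $n$ is an integer with $n\geq n_0(d)\,\gamma^{-1}\log(2/\gamma)$.
\end{enumerate}
\end{theorem}

For an illustration, let $W(X)=\frac12(\tr(X)I-X^t)$ be the Werner--Holevo channel on $M_3$. None of the channels $p\,\id+(1-p)W$ with $0\leq p<1$ is mixed unitary \cite[Example~3]{KLPR}, and their spectral gaps tend to zero as $p\to1$. They are self-adjoint with eigenvalues at least $-\frac12$, so by (c) their indices are bounded independently of $p$.

\section{Proof of Main Result}

Fix a self-adjoint channel $\Phi$, written as in \eqref{hermitian}. Put $\cA=\Fix(\Phi)$, so that $K_j\in\cA'$, and set
\begin{equation}\label{constants}
N=d^2,\qquad D=\dim\cA'\leq N,\qquad Q=D^2N,\qquad \kappa=4Q\log(25Q).
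\end{equation}
Note that $\kappa\geq18N$.

Let $\cC$ be the convex cone generated by the maps $\ad_U$ with $U$ a unitary in $\cA'$, and let $\cV$ be its real linear span. Then $\cV$ is an algebra under composition, of dimension $\nu\leq D^2$. The cone $\cC$ has a compact base, so it is closed and contains no line. It has non-empty interior $\cC^\circ$ in $\cV$, and it is closed under products and adjoints. A unital element of $\cC$ is a mixed unitary channel. For $x,y\in\cV$ we write
\[
y\preceq x\quad\text{if}\quad x-y\in\cC ,
\]
and $\pm y\preceq x$ means that this holds for both signs.

The derivations $\partial_j(X)=i[K_j,X]$ belong to $\cV$, because $e^{s\partial_j}=\ad_{\exp(isK_j)}$ for real $s$. They satisfy $\partial_j^*=-\partial_j$, and \eqref{hermitian} gives
\begin{equation}\label{generator}
L:=\Phi-\id=\frac12\sum_j\partial_j^2 .
\end{equation}
Let $P_t=e^{tL}$. The plan is to bound the time derivatives of $P_t$ by $P_t$ itself in the order $\preceq$, and then to treat $\Phi^n$ as a perturbation of $P_n$.

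We start with two simple facts. The first is contained in \cite{KM}.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item For $t\geq0$ we have $P_t\in\cC$ and $P_t\,\cC^\circ\subseteq\cC^\circ$.
\item If $\pm h\preceq x$ and $\pm k\preceq y$, then $\pm hk\preceq xy$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is a standard Gaussian variable, then $e^{t\partial_j^2/2}=\E\,e^{\sqrt t\,g\,\partial_j}\in\cC$. So $P_t\in\cC$ by the Lie product formula. Being unital, $P_t$ is a convex combination of maps $\ad_U$, each of which preserves $\cC^\circ$. Part (ii) follows from the identity
\[
2(xy\pm hk)=(x+h)(y\pm k)+(x-h)(y\mp k).\qedhere
\]
\end{proof}

Let $\beta$ be the universal barrier of $\cC$. We think of $-\beta$ as an entropy, and of
\[
\cI(x)=\frac12\sum_j\|\partial_jx\|_x^2,\qquad x\in\cC^\circ,
\]
as the associated Fisher information. The next lemma shows that $\cI$ measures entropy production, and that it also controls the growth of $P_t$ in the norm $\|\cdot\|_x$. The cancellation behind the second statement is the one used in Davies' method for heat kernels \cite{Dav}.

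\begin{lemma}\label{fisher}
For $x\in\cC^\circ$, $h\in\cV$ and $t\geq0$, we have
\[
\frac{d}{dt}\beta(P_tx)=-\cI(P_tx)\qquad\text{and}\qquad \|P_th\|_x\leq e^{t\cI(x)}\|h\|_x .
\]
\end{lemma}

\begin{proof}
Left multiplication by $e^{s\partial_j}$ maps $\cC$ onto itself, and it is an isometry of $\cV$ in the Hilbert--Schmidt norm. Thus $\beta(e^{s\partial_j}x)=\beta(x)$, and so
\[
\beta'(x)[\partial_jx]=0\qquad\text{for all }x\in\cC^\circ .
\]
Differentiating this identity with respect to $x$ in the direction $h$, once and then twice, gives
\begin{align}
\beta''(x)[h,\partial_jx]+\beta'(x)[\partial_jh]&=0,\label{once}\\
\beta'''(x)[h,h,\partial_jx]+2\beta''(x)[h,\partial_jh]&=0.\label{twice}
\end{align}
Taking $h=\partial_jx$ in \eqref{once} and summing over $j$, we get $\beta'(x)[Lx]=-\cI(x)$. Applied at the point $P_tx$, this is the first statement.

By \eqref{twice} and Proposition~\ref{barrier}(iii),
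\[
|\langle h,\partial_jh\rangle_x|\leq\|\partial_jx\|_x\,\|h\|_x^2 .
\]
Write the operator $h\mapsto\partial_jh$ on $\cV$ as $S_j+A_j$, where $S_j$ is symmetric and $A_j$ is antisymmetric for $\langle\cdot,\cdot\rangle_x$. The last inequality says that $S_j$ has norm at most $\|\partial_jx\|_x$. Therefore
\[
\langle h,\partial_j^2h\rangle_x=\langle(S_j-A_j)h,(S_j+A_j)h\rangle_x=\|S_jh\|_x^2-\|A_jh\|_x^2\leq\|\partial_jx\|_x^2\,\|h\|_x^2 .
\]
Summing over $j$ gives $\langle h,Lh\rangle_x\leq\cI(x)\|h\|_x^2$ for all $h$. Hence $\frac{d}{dt}\|P_th\|_x^2\leq2\cI(x)\|P_th\|_x^2$, and the second statement follows.
\end{proof}

Since $L$ has only $N$ eigenvalues, all of them nonpositive, the exponential bound improves to a polynomial one. This limits the entropy that can be produced starting from a point of small Fisher information.

\begin{lemma}\label{growth}
For $x\in\cC^\circ$ and $t\geq0$, we have
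\[
\beta(x)-\beta(P_tx)\leq Q\Bigl(1+\log\bigl(1+4t\,\cI(x)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\cI=\cI(x)$. If $\cI=0$, then $P_tx=x$ and there is nothing to prove. Otherwise let $R=P_{1/\cI}$, and let $\mu_1,\dots,\mu_N\in(0,1]$ be its eigenvalues as a map on $M_d$. Newton interpolation of $z^k$ at these points gives
\[
R^k=\sum_{j=0}^{N-1}c_j\prod_{i=1}^j(R-\mu_i\,\id),\qquad |c_j|\leq\binom kj\leq k^j ,
\]
since $c_j$ is a divided difference of order $j$ of $z^k$ on $[0,1]$. By Lemma~\ref{fisher}, left multiplication by $R-\mu_i\,\id$ has norm at most $e+1<4$ with respect to $\|\cdot\|_x$. So left multiplication by $R^k$ has norm at most $\sum_{j<N}(4k)^j\leq(1+4k)^{N-1}$.

Take $k=\lfloor t\cI\rfloor$, and use Lemma~\ref{fisher} for the remaining time, which is less than $1/\cI$. As $\|x\|_x=\sqrt\nu\leq N$ and $eN\leq e^N$, we obtain
\[
\|P_tx\|_x\leq e\sqrt\nu\,(1+4t\cI)^{N-1}\leq\rho,\qquad\text{where }\rho=e^N(1+4t\cI)^N .
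\]
By Proposition~\ref{barrier}(iv) this implies $P_tx\preceq\rho x$. Hence $\beta(P_tx)\geq\beta(\rho x)=\beta(x)-\nu\log\rho$, and the claim follows because $\nu N\leq Q$.
\end{proof}

Together, the last two lemmas give a differential inequality for the entropy. As in Nash's work on parabolic equations \cite{Nash}, it yields a bound that does not depend on the initial condition.

\begin{lemma}\label{nash}
For every $x\in\cC^\circ$ and $T>0$, there is a $t\in[T/2,T]$ such that $\cI(P_tx)\leq\kappa/(2T)$.
\end{lemma}

\begin{proof}
For $0\leq t\leq T$, put
\[
\cI_t=\cI(P_tx),\qquad \Delta(t)=\beta(P_tx)-\beta(P_Tx),\qquad w(t)=e^{1-\Delta(t)/Q}.
\]
Lemma~\ref{fisher} gives $\Delta'=-\cI_t$, so $w'=w\,\cI_t/Q$. Lemma~\ref{growth}, applied at the point $P_tx$ with time $T-t$, gives $w(1+4T\cI_t)\geq1$. Thus
\[
w+4TQ\,w'\geq1 ,
\]
which says that $e^{t/(4TQ)}(w(t)-1)$ is nondecreasing. Since $w(0)>0$, we get
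\[
w(T/2)\geq1-e^{-1/(8Q)}\geq\frac1{9Q}.
\]
Consequently
\[
\int_{T/2}^T\cI_t\,dt=\Delta(T/2)\leq Q\log(9eQ)\leq\frac\kappa4 ,
\]
and the integrand is at most $\kappa/(2T)$ somewhere on the interval.
\end{proof}

We can now prove the key estimate. It is an analogue of the differential Harnack inequality of Li and Yau \cite{LY}, with the order $\preceq$ in place of the pointwise order and with no curvature hypothesis.

\begin{theorem}\label{liyau}
For every $t>0$, we have
\begin{equation}\label{LYineq}
\pm LP_t\preceq\frac\kappa t\,P_t .
\end{equation}
Consequently, for all integers $k\geq1$ and all $0<s\leq t$,
\begin{equation}\label{higher}
\pm L^kP_t\preceq\Bigl(\frac{k\kappa}t\Bigr)^kP_t\qquad\text{and}\qquad P_s\preceq\Bigl(\frac ts\Bigr)^\kappa P_t .
\end{equation}
\end{theorem}

\begin{proof}
Fix $T>0$. Given $x\in\cC^\circ$, choose $r\in[T/2,T]$ as in Lemma~\ref{nash}, and put $a_j=\|\partial_jP_rx\|_{P_rx}$. By Proposition~\ref{barrier}(iv),
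\[
\pm\partial_jP_rx\preceq a_jP_rx,\qquad \frac12\sum_ja_j^2\leq\frac\kappa{2T}.
\]
Let $x$ tend to $\id\in\cC$ through interior points. The numbers $r$ and $a_j$ stay in a compact set, and $\cC$ is closed. So the same relations hold with $x=\id$, for some $r\in[T/2,T]$ and some $a_j\geq0$. Multiplying on the right by $P_{T-r}$, and then taking adjoints, we find
\[
\pm\partial_jP_T\preceq a_jP_T\qquad\text{and}\qquad\pm P_T\partial_j\preceq a_jP_T .
\]
Lemma~\ref{basic}(ii) now gives $\pm P_T\partial_j^2P_T\preceq a_j^2P_{2T}$. Summing over $j$ and using \eqref{generator}, we obtain \eqref{LYineq} with $t=2T$.

The first inequality in \eqref{higher} follows from $L^kP_t=(LP_{t/k})^k$ and Lemma~\ref{basic}(ii). The second follows by integrating $\frac d{dt}(t^\kappa P_t)=t^\kappa\bigl(\frac\kappa tP_t+LP_t\bigr)\in\cC$.
\end{proof}

\begin{remark}
The map $P_t$ is the average of $\ad_U$ over a Brownian motion on a compact Lie group. Heat kernel estimates that are uniform over all left-invariant geometries on such a group are the subject of a conjecture of Eldredge, Gordina and Saloff-Coste \cite{EGS}. Theorem~\ref{liyau} is in the same spirit, but it concerns only the matrix coefficients of one representation, and its proof needs no volume estimates.
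\end{remark}

It remains to pass from continuous to discrete time. The map $P_t$ is a Poisson average of the powers of $\Phi$, so this step is a form of depoissonization \cite{JS}. We shall expand the function
\[
\psi(\lambda)=(1-\lambda)_+^\alpha\,e^{\alpha\lambda},\qquad0\leq\lambda\leq2,
\]
where $y_+=\max(y,0)$. It satisfies $\psi(0)=1$ and $\psi'(0)=0$. By the next lemma it varies on the scale $\alpha^{-1/2}$, whereas \eqref{higher} says that $L$ acts on $P_\alpha$ on the much smaller scale $\kappa/\alpha$.

\begin{lemma}\label{derivatives}
Let $\alpha\geq7$, and let $k$ be an integer with $1\leq k\leq\alpha/(12\log\alpha)$. Then $\psi$ is of class $C^k$ on $[0,2]$, and
\[
\frac{|\psi^{(k)}(\lambda)|}{k!}\leq\bigl(10\sqrt{\alpha/k}\bigr)^k .
\]
\end{lemma}

\begin{proof}
The function is of class $C^k$ because $k<\alpha$, and it vanishes on $[1,2]$. Suppose that $\lambda\leq\frac12$, and let $\rho=\sqrt{k/\alpha}\leq\frac14$. If $z=u+iv$ and $|z-\lambda|\leq\rho$, then
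\[
|(1-z)e^z|^2=(1-u)^2e^{2u}+v^2e^{2u}\leq1+e^{3/2}\rho^2 .
\]
So the analytic extension of $\psi$ is bounded on this disc by $\exp(e^{3/2}k/2)\leq10^k$, and Cauchy's estimate gives the claim.

If $\frac12\leq\lambda\leq1$, then $(1-\lambda)e^\lambda\leq\frac56$, and the Leibniz rule gives
\[
|\psi^{(k)}(\lambda)|\leq(2\alpha)^k(1-\lambda)^{\alpha-k}e^{\alpha\lambda}\leq(2e\alpha)^k\bigl(\tfrac56\bigr)^{\alpha-k}\leq\alpha^{2k}e^{-\alpha/6}\leq1 .\qedhere
\]
\end{proof}

Here is the main result with explicit constants. Recall $N$ and $\kappa$ from \eqref{constants}.

\begin{theorem}\label{explicit}
Let $\Phi$ be a self-adjoint channel on $M_d$. Put $A=2700N\kappa^2$ and $\alpha_0=2A\log A$.
\begin{enumerate}[(i)]
\item For every real $\alpha\geq\alpha_0$, we have
\[
\tfrac12P_\alpha\preceq\Phi_+^\alpha\preceq\tfrac32P_\alpha .
\]
In particular, $\Phi_+^\alpha$ is a mixed unitary channel with unitaries in $\cA'$.
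\item Suppose that the eigenvalues of $\Phi$ are at least $-1+\gamma$, where $0<\gamma\leq1$. Then $\Phi^n\in\cC$ for every integer $n\geq\alpha_0$ with $\gamma n\geq4\kappa\log n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda=-L=\id-\Phi$, and let $\lambda_1,\dots,\lambda_N\in[0,2]$ be its eigenvalues. Put
\[
\pi_j(\lambda)=\prod_{i=1}^j(\lambda-\lambda_i),\qquad0\leq j<N .
\]

(i) Let $M=\lceil N\log\alpha\rceil$, so that $M+N\leq3N\log\alpha$. We have $\alpha\geq A\geq\max\{10^4,(36N)^2\}$, and hence $36N(\log\alpha)^2\leq\alpha$. So Lemma~\ref{derivatives} applies to every $k\leq M+N$. The choice of $\alpha_0$ also ensures that $\alpha\geq A\log\alpha$. Thus the numbers $\sigma_k=10\sqrt{\alpha/k}$ and $\eta_k=k\kappa/\alpha$ satisfy
\begin{equation}\label{third}
\sigma_k\eta_k=10\kappa\sqrt{k/\alpha}\leq10\kappa\sqrt{3N/A}=\frac13\qquad(1\leq k\leq M+N),
\end{equation}
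and in particular $\eta_k\leq1$.

Interpolate $\psi$ at the node $0$, taken $M$ times, followed by the nodes $\lambda_1,\dots,\lambda_N$. In Newton's form the interpolating polynomial is
\[
p(\lambda)=1+\sum_{k=2}^{M-1}b_k\lambda^k+\sum_{j=0}^{N-1}b_{M+j}\,\lambda^M\pi_j(\lambda).
\]
Each $b_k$ is a divided difference of $\psi$ of order $k$, so $|b_k|\leq\sigma_k$. Since $p$ and $\psi$ agree on the spectrum of $\Lambda$,
\[
\Phi_+^\alpha=\psi(\Lambda)P_\alpha=p(\Lambda)P_\alpha .
\]

We bound the terms of $p(\Lambda)P_\alpha$ using \eqref{higher} and \eqref{third}. For $2\leq k<M$ we have
\[
\pm b_k\Lambda^kP_\alpha\preceq3^{-k}P_\alpha ,
\]
and these factors sum to at most $\frac16$. Now let $k=M+j$ with $0\leq j<N$. The absolute values of the coefficients of $\pi_j$ sum to at most $3^j$, and for $0\leq l\leq j$ we have $\pm\Lambda^{M+l}P_\alpha\preceq\eta_k^MP_\alpha$. Hence
\[
\pm b_k\Lambda^M\pi_j(\Lambda)P_\alpha\preceq\sigma_k^{M+j}\,3^j\,\eta_k^M\,P_\alpha\preceq3^{-M}\bigl(30\sqrt\alpha\bigr)^jP_\alpha .
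\]
Because $3^{-M}\leq\alpha^{-N}$, these factors sum to at most $(30/\sqrt\alpha)^N\leq\frac13$. Altogether
\[
\pm(\Phi_+^\alpha-P_\alpha)\preceq\tfrac12P_\alpha .
\]
As $\Phi_+^\alpha$ is unital, this proves (i).

(ii) We have $\Phi^n=\Phi_+^n+(-1)^n\Phi_-^n$, so by (i) it suffices to show that $\pm\Phi_-^n\preceq\frac12P_n$. The nodes $\lambda_i$ now lie in $[0,2-\gamma]$, and $\Phi_-^n=\chi(\Lambda)P_1$ with $\chi(\lambda)=(\lambda-1)_+^ne^\lambda$. On this interval, for $j<N$,
\[
|\chi^{(j)}(\lambda)|\leq e^2(n+1)^j(1-\gamma)^{n-j}\leq8(n+1)^je^{-\gamma n/2}.
\]
So Newton's formula gives $\chi(\Lambda)=\sum_{j<N}c_j\pi_j(\Lambda)$ with $|c_j|\leq8(n+1)^je^{-\gamma n/2}$. Expanding $\pi_j$ and using \eqref{higher}, we get $\pm\pi_j(\Lambda)P_1\preceq(N\kappa+2)^jP_1$. Since $n\geq A$, we have $(n+1)(N\kappa+2)\leq n^2$ and $8\sum_{j<N}n^{2j}\leq n^{2N}$. Finally $P_1\preceq n^\kappa P_n$ by \eqref{higher}, and $e^{-\gamma n/2}\leq n^{-2\kappa}$ by hypothesis. Therefore
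\[
\pm\Phi_-^n\preceq n^{2N}e^{-\gamma n/2}P_1\preceq n^{2N-\kappa}P_n\preceq\tfrac12P_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{constants},
\begin{equation}\label{size}
\alpha_0=O\bigl(D^4d^6(\log d)^3\bigr)=O\bigl(d^{14}(\log d)^3\bigr),
\end{equation}
with absolute implied constants. Case (b) is Theorem~\ref{explicit}(i), since then $\Phi=\Phi_+$. For case (a), apply Theorem~\ref{explicit}(i) to $\Phi^2$ with $\alpha=n/2$, and note that $\Fix(\Phi^2)'\subseteq\Fix(\Phi)'$. Case (c) follows from Theorem~\ref{explicit}(ii), because $\gamma n\geq4\kappa\log n$ holds as soon as $n\geq(8\kappa/\gamma)\log(4\kappa/\gamma)$.
\end{proof}

\begin{remark}
The proof is unchanged if the unitary group of $\cA'$ is replaced by any closed subgroup that contains the one-parameter groups $\exp(isK_j)$. So the unitaries in Theorem~\ref{explicit} can be taken from the smallest such subgroup.
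\end{remark}

\section{Application: Fractional Powers and Markov Dilations}

In this section we draw two consequences of Theorem~\ref{main}, and we show that the second has no dimension-free version.

\subsection{A Critical Exponent for Unital Channels}

If a positive semi-definite $d\times d$ matrix has nonnegative entries, then so do all its real powers beyond a {\it critical exponent} that depends only on $d$ \cite{JLW}. This exponent was shown to equal $d-2$ in \cite{GKR}, by an argument that also uses divided differences. Applying Theorem~\ref{main}(b) to $\Psi^*\Psi$ gives a quantum analogue.

\begin{corollary}\label{critical}
For every unital channel $\Psi$ on $M_d$ and every real $\alpha\geq n_0(d)$, the map $(\Psi^*\Psi)^\alpha$ is completely positive, and is in fact a mixed unitary channel.
\end{corollary}

\subsection{Factorizable Powers}

Factorizable maps were introduced by Anantharaman-Delaroche \cite{AD}, and they are exactly the maps that have a Markov dilation \cite[Section~4]{HM}. By \cite[Theorem~2.2]{HM}, a unital channel $\Psi$ on $M_d$ is {\it factorizable} if and only if there are a von Neumann algebra $\cN$ with a faithful normal tracial state $\tau$ and a unitary $u\in M_d\otimes\cN$ such that
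\begin{equation}\label{fact}
\Psi(X)=(\id\otimes\tau)\bigl(u(X\otimes1)u^*\bigr).
\end{equation}
The mixed unitary channels are those for which $\cN$ can be taken abelian. So Theorem~\ref{main}(a) has the following consequence.

\begin{corollary}\label{dilation}
For every self-adjoint channel $\Phi$ on $M_d$ and every even $n\geq n_0(d)$, the channel $\Phi^n$ has a Markov dilation.
\end{corollary}

Haagerup and Musat found a self-adjoint channel whose square is not factorizable \cite[Section~5]{HM}. We extend this to every power, so the dependence on $d$ in Corollary~\ref{dilation} is unavoidable. As in their work, we expand $u$ in the Kraus operators and read off relations among the coefficients.

\begin{theorem}\label{nonfact}
For every $n\geq1$ there is a self-adjoint channel $\Phi$, on some matrix algebra, such that $\Phi^n$ is not factorizable.
\end{theorem}

\begin{proof}
Fix $m>n^n$. We use an alphabet made up of a letter $0$ and $n$ further disjoint sets $B_1,\dots,B_n$ of $m$ letters each. Let $\mathcal W$ be the set of words $w=w_2\cdots w_n$ with $w_i\in B_i$; for $n=1$ it consists of the empty word. A {\it tuple} is a family $(K_a)$ of Hermitian matrices, indexed by the alphabet, with $\sum_aK_a^2=I$. For a word $v$ we write $K_v$ for the corresponding product. The Kraus operators of $\Phi$ will be the direct sum of finitely many tuples, of two kinds.

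There is one tuple of the first kind for each pair $w,w'\in\mathcal W$ and each $t=(t_{ab})_{a,b\in B_1}$ in a basis of the real matrices of trace zero. It acts on $H_0\oplus\cdots\oplus H_{2n}$, where $H_n$ has an orthonormal basis $(f_a)_{a\in B_1}$ and every other $H_l$ is spanned by a unit vector $e_l$. Write $\{\xi,\zeta\}=\xi\zeta^*+\zeta\xi^*$, and for a small $\varepsilon>0$ put
\begin{align*}
K_a&=\varepsilon\{f_a,e_{n-1}\}+\varepsilon\sum_{b\in B_1}t_{ab}\{f_b,e_{n+1}\}&&(a\in B_1),\\
K_a&=\varepsilon\,\delta_{a,w_i'}\{e_{n-i+1},e_{n-i}\}+\varepsilon\,\delta_{a,w_i}\{e_{n+i-1},e_{n+i}\}&&(a\in B_i,\ i\geq2).
\end{align*}
The operator $\sum_{a\neq0}K_a^2$ preserves each $H_l$, because its only possible entries between different levels join $e_{n-1}$ to $e_{n+1}$ and equal $\varepsilon^2\tr(t)=0$. So $K_0=(I-\sum_{a\neq0}K_a^2)^{1/2}$ preserves each $H_l$ too. A product of $2n$ of these matrices can lead from $H_0$ to $H_{2n}$ only if every factor raises the level. Hence, for words $v,v'$ of length $n$,
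\begin{equation}\label{entry}
e_{2n}^*K_v^*K_{v'}e_0=
\begin{cases}
\varepsilon^{2n}t_{ab}&\text{if }v=aw\text{ and }v'=bw'\text{ with }a,b\in B_1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

There is a single tuple of the second kind. The free product of $nm$ copies of $\mathbb Z_2$, one for each nonzero letter, is residually finite. So it has a finite quotient $\Gamma$ in which the reduced words of length at most $n$ remain distinct. Let $s_a$ be the self-adjoint unitary that represents the letter $a$ in the regular representation of $\Gamma$. Put $K_a=(nm)^{-1/2}s_a$ for $a\neq0$, and $K_0=0$.

Now let $(K_a)$ be the direct sum of all these tuples, let $\Phi$ be the channel it defines, and suppose that $\Psi=\Phi^n$ satisfies \eqref{fact}. Evaluating \eqref{fact} on matrix units shows that, for every linear functional $\varphi$ on the matrix algebra,
\begin{equation}\label{parseval}
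\|(\varphi\otimes\id)(u)\|_2^2=\sum_v|\varphi(K_v)|^2 ,
\end{equation}
where $v$ runs over the words of length $n$. In particular $u=\sum_vK_v\otimes u_v$ for some $u_v\in\cN$, so $u$ is block diagonal with unitary blocks. The equation $u^*u=1$ and \eqref{entry} give $\sum_{a,b}t_{ab}\,u_{aw}^*u_{bw'}=0$ for all real $t$ of trace zero. Thus there are $y_{w,w'}\in\cN$ with
\begin{equation}\label{relations}
u_{aw}^*u_{bw'}=\delta_{a,b}\,y_{w,w'}\qquad(a,b\in B_1,\ w,w'\in\mathcal W).
\end{equation}

Let $\hat u$ be the block of $u$ that belongs to the second tuple, and let $\hat\tau$ be the product of the normalized trace on that block with $\tau$. Put
\[
T_a=(nm)^{-n/2}\sum_{w\in\mathcal W}s_{aw}\otimes u_{aw},\qquad T=\sum_{a\in B_1}T_a .
\]
Each of the $m^n$ words $aw$ is reduced, so $s_{aw}$ is orthogonal to $s_v$ for every other word $v$ of length $n$ in the nonzero letters. It follows that $\hat\tau(T^*\hat u)=\|T\|_2^2$. It also follows, by applying \eqref{parseval} to the coefficient of $s_{aw}$, that $\|u_{aw}\|_2=1$. So $\|T\|_2^2=n^{-n}$.

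On the other hand, \eqref{relations} and $s_a^2=I$ give $T_a^*T_b=\delta_{a,b}Y$, where $Y$ does not depend on $a$. So the $m$ operators $T_a$ have a common support projection $q$ and mutually orthogonal ranges. Their range projections are equivalent to $q$, and therefore $\hat\tau(q)\leq1/m$. Since $T=Tq$,
\[
\|T\|_2^2=\hat\tau(T^*\hat uq)\leq\|T\|_2\,\|\hat uq\|_2\leq m^{-1/2}\|T\|_2 .
\]
This says that $n^{-n}\leq1/m$, contrary to the choice of $m$.
\end{proof}

\begin{remark}
The tensor product of these channels over all $n$ is a self-adjoint Markov map on the hyperfinite $\mathrm{II}_1$ factor with no factorizable power. Indeed, inclusions and trace preserving conditional expectations are factorizable, and so are compositions of factorizable maps \cite{Ric}. A factorizable $n$th power would thus restrict to a factorizable map on the $n$th tensor factor.
\end{remark}

\section{The Case of the Diagonal Algebra: Real Correlation Matrices and a Lower Bound}

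We close with the channels that fix the diagonal matrices, which are the Schur product channels. The channel of a correlation matrix $B$ is self-adjoint exactly when $B$ is real. Its eigenvalues are the entries of $B$, and its powers correspond to the entrywise powers $B^{\circ n}$. Here $D\leq d$, so Theorem~\ref{explicit} and \eqref{size} give the following.

\begin{corollary}\label{schur}
There is an absolute constant $C$ with the following property. If $B$ is a real $d\times d$ correlation matrix, then $B^{\circ n}$ is a convex combination of complex rank-one correlation matrices for every even $n\geq Cd^{10}(\log d)^3$. If the entries of $B$ are nonnegative, the same holds for every real $n$ in this range.
\end{corollary}

For a fixed $B$, the statement for all sufficiently large integers $n$ is in \cite{BD}. The second part of the corollary may be compared with the theorem of FitzGerald and Horn \cite{FH}, by which $B^{\circ n}$ is positive semi-definite for all real $n\geq d-2$.

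Real Schur product channels are always factorizable \cite{Ric}. Even so, they can take a long time to become mixed unitary.

\begin{theorem}\label{lower}
For every $d$ there is a real $d\times d$ correlation matrix whose channel $\Phi$ has no mixed unitary power $\Phi^n$ with $1\leq n<d/8$.
\end{theorem}

\begin{proof}
Consider the curve of unit vectors $\xi(\theta)=(\cos^2\theta,\ \cos\theta\sin\theta,\ \sin\theta)$ in $\mathbb R^3$. The kernel
\[
c(\theta,\phi)=\langle\xi(\theta),\xi(\phi)\rangle=\cos\theta\cos\phi\cos(\theta-\phi)+\sin\theta\sin\phi
\]
is a trigonometric polynomial of degree two in each variable. Let $\theta_a=2\pi a/d$ for $1\leq a\leq d$, and let $B_{ab}=c(\theta_a,\theta_b)$.

Suppose that $8n<d$ and $B^{\circ n}=\sum_ip_iu_iu_i^*$, where $p_i>0$ and the vectors $u_i$ have unimodular entries. Each $u_i$ lies in the range of $B^{\circ n}$. So its entries are the values $q_i(\theta_a)$ of a trigonometric polynomial $q_i$ of degree at most $2n$. Now $|q_i|^2-1$ has degree at most $4n$ and has $d>8n$ zeros, so it vanishes identically. A trigonometric polynomial of constant modulus is a monomial, since otherwise its highest and lowest terms would produce a nonconstant term in $|q_i|^2$. Hence there are integers $k_i$, with $|k_i|\leq2n$, such that
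\[
c(\theta,\phi)^n=\sum_ip_i\,e^{\mathrm ik_i(\theta-\phi)}
\]
at all the points $(\theta_a,\theta_b)$. Both sides have degree at most $2n$ in each variable and $d>4n$, so the identity holds for all $\theta$ and $\phi$. Thus $c(\theta,\phi)^n$ depends only on $\theta-\phi$. This is false, because $c(0,\pi)=1$ and $c(\pi/4,5\pi/4)=0$.
\end{proof}

\begin{remark}
Let $n_*(d)$ be the least $n\geq1$ such that $\Phi^n$ is mixed unitary for every self-adjoint channel $\Phi$ on $M_d$. Theorems~\ref{main} and~\ref{lower} show that this number exists and that
\[
\frac d8\leq n_*(d)\leq Cd^{14}(\log d)^3
\]
for an absolute constant $C$. We have not tried to optimize the upper bound, and the true order of $n_*(d)$ remains open.
\end{remark}

\end{document}
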